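\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\sE}{\mathcal E}
\newcommand{\sF}{\mathcal F}
\newcommand{\sJ}{\mathcal J}
\newcommand{\sL}{\mathcal L}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\Cc}{C_{\mathrm c}}
\newcommand{\dcw}{d_{\mathrm{cw}}}
\newcommand{\PHI}{\mathrm{PHI}}
\newcommand{\PI}{\mathrm{PI}}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\CSA}{\mathrm{CSA}}
\newcommand{\HKE}{\mathrm{HKE}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

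\title[The conformal walk dimension via partitions of unity]{The conformal walk dimension is two:\\ A proof via partitions of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kajino and Murugan proved that a strongly local, regular symmetric Dirichlet space satisfies the metric doubling property and the elliptic Harnack inequality if and only if its conformal walk dimension is finite, and that this dimension is then equal to two. We give a short proof. The time change and the quasisymmetric metric are both made from one sequence of partitions of unity: the measure by a recursion running from fine scales to coarse ones, and the metric by iterating an interpolation operator. The construction needs no hyperbolic filling and no combinatorial description of the conformal gauge, and it is the same for bounded and unbounded spaces.
\end{abstract}

\maketitle
\tableofcontents

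\section{Introduction}

\emph{How nearly Gaussian can a diffusion be made by changing its clock and the way distances are measured?} Brownian motion on $\bR^n$ takes time of order $r^2$ to leave a ball of radius $r$. The natural diffusions on the Sierpi\'nski gasket and carpet take time of order $r^\gamma$ with $\gamma>2$. In each case a parabolic Harnack inequality holds, and the exponent appearing in it is called the walk dimension. The elliptic Harnack inequality (EHI) contains no such exponent, and it survives both a time change of the diffusion and a quasisymmetric change of the metric.

Kajino and Murugan \cite{KM} defined the \emph{conformal walk dimension} $\dcw$ as the infimum of the walk dimensions that these two operations can produce. In the setting recalled in Section~\ref{s:framework}, they proved that the following conditions are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
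\item the metric doubling property and EHI hold;
\item $\dcw<\infty$;
\item $\dcw=2$.
\end{enumerate}
The purpose of this paper is to give a short proof of their theorem.

Let us place it among earlier results. The parabolic Harnack inequality was characterized by functional inequalities in \cite{Gri,Sal} for walk dimension two, and in \cite{BB,BBK,GHL} in general. The equivalence of (a) and (b) is due to Barlow and Murugan \cite{BM} and Barlow, Chen and Murugan \cite{BCM}, whose argument gives no universal bound on $\dcw$. Kigami \cite{Kig08} had shown that walk dimension two can be reached on the Sierpi\'nski gasket. The step taken in \cite{KM} is the general inequality $\dcw\le2$. We quote the same earlier theorems as \cite{KM} does, and prove this step in full.

The proof in \cite{KM}, which is the only one we know of, has two parts. The first compares two consecutive scales: a H\"older continuous cutoff function of low energy has a discrete gradient that is bounded in a weighted $\ell^2$ norm and small in $\ell^\infty$, hence small in the weighted $\ell^\beta$ norm for any $\beta>2$. The second and much longer part passes from two scales to all scales, by adapting the work of Keith and Laakso \cite{KL} and Carrasco Piaggio \cite{Car} on conformal dimension (see also \cite{Mur22,ESS}). It realizes the space as the boundary of a Gromov hyperbolic graph, corrects a weight on this graph several times in succession, and recovers the metric as a visual metric. Unbounded spaces are then reached through an exhaustion by compact sets.

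We keep the first part, which is the idea of \cite[Proposition~4.13]{KM}, and replace the second by two observations.

\emph{The measure should be built from fine scales to coarse ones.} Given any measure, cut it into small pieces with a partition of unity and rescale each piece to have a prescribed mass. The volumes of balls at the next coarser scale are then correct, whatever measure we started from. So errors cannot accumulate and nothing has to be corrected. Moreover, each step multiplies the measure by a H\"older continuous function, and a product of such functions over geometrically growing scales varies slowly.

\emph{The metric should be defined by functions rather than by chains.} Interpolation with a partition of unity multiplies the local oscillation of a function by at most the discrete gradient of the partition. Iterating this one inequality produces enough functions to separate points at the desired rate, and no path has to be examined.

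These devices have familiar relatives. Redistributing mass scale by scale is the method of Vol'berg and Konyagin \cite{VK}, adapted to capacities in \cite{BM}. Our order of normalization and the estimate for the infinite product resemble the construction of Gibbs measures and its bounded distortion lemma \cite{Bow}. Interpolation by partitions of unity is used to compare discrete energies at different scales in \cite{KZ,Kig23}. The transfer of functional inequalities to the new measure in Section~\ref{s:universality} is a telescoping argument in the spirit of \cite{BM,BCM}.

\begin{notation}
We use the following conventions.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $B(x,r)$ is the open ball in the metric $d$, and $B_\theta(x,r)$ the open ball in another metric $\theta$. We put $V(x,r):=m(B(x,r))$.
\item $f_B:=m(B)^{-1}\int_Bf\,dm$ always denotes the average with respect to $m$. For a measure $\nu$ we write $\nu(f):=\int f\,d\nu$.
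\item $c$ and $C$ are positive constants that may change from line to line. They do not depend on points, scales or functions, \emph{nor on the parameter $a$} introduced in Subsection~\ref{ss:twoscales}. The constants implicit in $\lesssim$ and $\asymp$ may depend on $a$.
\end{enumerate}
\end{notation}

\section{Framework and results}\label{s:framework}

\subsection{Dirichlet spaces and Harnack inequalities}

A \emph{metric measure Dirichlet space}, or \emph{MMD space}, $(X,d,m,\sE,\sF)$ consists of a metric space with at least two points in which all balls are relatively compact, a Radon measure $m$ with full support, and a strongly local, regular symmetric Dirichlet form $(\sE,\sF)$ on $L^2(X,m)$. Our references are \cite{FOT,CF}. Elements of the extended Dirichlet space $\sF_e$ are taken quasi-continuous. We write $\sE(f):=\sE(f,f)$ and $\sE_1(f):=\sE(f)+\|f\|_{L^2(m)}^2$.

The energy measure of $f\in\sF$ is denoted by $\Gamma(f)$. For bounded $f$ it is determined by
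\begin{equation}\label{e:Gamma}
\int g\,d\Gamma(f)=\sE(f,fg)-\tfrac12\sE(f^2,g),\qquad g\in\sF\cap\Cc(X).
\end{equation}
It has total mass $\sE(f)$ and charges no set of capacity zero. If $f-f'$ is constant on an open set, then $\Gamma(f)=\Gamma(f')$ on that set.

Let $U\subset X$ be open and let $I$ be an open interval. A function $h\in\sF_e$ is \emph{harmonic} in $U$ if $\sE(h,f)=0$ for all $f\in\sF\cap\Cc(U)$. A map $u\colon I\to\sF$ is \emph{caloric} in $I\times U$ if it is weakly differentiable in $L^2(U,m)$ and $\langle u'(t),f\rangle+\sE(u(t),f)=0$ for all such $f$ and all $t\in I$.

\begin{definition}[Harnack inequalities]
EHI holds if there are $C>1$ and $\delta\in(0,1)$ such that
\[
\esssup_{B(x,\delta r)}h\le C\essinf_{B(x,\delta r)}h
\]
whenever $h\in\sF_e$ is non-negative and harmonic in a ball $B(x,r)$.

For $\gamma>0$, $\PHI(\gamma)$ holds if there are $0<C_1<C_2<C_3<C_4$, $C>1$ and $\delta\in(0,1)$ such that
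\[
\esssup_{Q_-}u\le C\essinf_{Q_+}u
\]
whenever $u$ is non-negative, bounded and caloric in a cylinder $(t_0,t_0+C_4r^\gamma)\times B(x,r)$. Here $Q_-:=(t_0+C_1r^\gamma,t_0+C_2r^\gamma)\times B(x,\delta r)$ and $Q_+:=(t_0+C_3r^\gamma,t_0+C_4r^\gamma)\times B(x,\delta r)$.
\end{definition}

The \emph{metric doubling property} means that every ball can be covered by a bounded number of balls of half its radius.

\begin{definition}\label{d:conditions}
Let $\gamma>1$. Each of the following conditions is required for all $x\in X$, $r>0$ and $t>0$, with uniform constants $A>1$ and $c,C,\delta>0$.
\begin{itemize}
\item Volume doubling, VD: $V(x,2r)\le CV(x,r)$.
\item Poincar\'e inequality, $\PI(\gamma)$: for all $f\in\sF$,
\[
\int_{B(x,r)}|f-f_{B(x,r)}|^2\,dm\le Cr^\gamma\,\Gamma(f)(B(x,Ar)).
\]
\item Cutoff Sobolev inequality, $\CS(\gamma)$: there is $\varphi\in\sF$ with $0\le\varphi\le1$, equal to $1$ on $B(x,r)$ and supported in $B(x,Ar)$, such that for all $f\in\sF$,
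\[
\int f^2\,d\Gamma(\varphi)\le C\,\Gamma(f)(B(x,Ar))+Cr^{-\gamma}\int_{B(x,Ar)}f^2\,dm.
\]
\item Heat kernel estimates, $\HKE(\gamma)$: the semigroup $(P_t)$ has an integral kernel $p_t$ satisfying, almost everywhere,
\[
\frac{c\,\mathbf 1_{\{d(x,y)\le\delta t^{1/\gamma}\}}}{V(x,t^{1/\gamma})}\le p_t(x,y)\le\frac{C}{V(x,t^{1/\gamma})}\exp\Bigl(-c\bigl(d(x,y)^\gamma/t\bigr)^{\frac1{\gamma-1}}\Bigr).
\]
\end{itemize}
\end{definition}

By density and Fatou's lemma, it suffices to check $\PI(\gamma)$ and $\CS(\gamma)$ for $f$ in a core.

\subsection{Time change and conformal gauge}

A Radon measure $\mu$ is \emph{smooth} if it charges no set of capacity zero. It is \emph{admissible} if, in addition, it has full quasi-support. By \cite[Theorem~4.6.2]{FOT}, the latter means that every $f\in\sF$ which vanishes $\mu$-a.e.\ vanishes quasi-everywhere.

For admissible $\mu$, the time-changed form is $\sE^\mu:=\sE$ on $\sF^\mu:=\sF_e\cap L^2(X,\mu)$. It is a strongly local, regular Dirichlet form on $L^2(X,\mu)$, and $\sF^\mu\cap\Cc(X)=\sF\cap\Cc(X)$. It has the same extended Dirichlet space, sets of capacity zero, quasi-continuous functions and admissible measures as $(\sE,\sF)$; see \cite[Section~6.2]{FOT} and \cite[Theorem~5.2.11, Corollary~5.2.12]{CF}. By \eqref{e:Gamma}, bounded compactly supported functions in $\sF$ have the same energy measure for both forms.

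The \emph{conformal gauge} $\sJ(X,d)$ is the set of metrics $\theta$ on $X$ for which there is a homeomorphism $\eta$ of $[0,\infty)$ with
\[
\frac{\theta(x,y)}{\theta(x,z)}\le\eta\Bigl(\frac{d(x,y)}{d(x,z)}\Bigr)\qquad\text{whenever }x\ne z.
\]
This relation, quasisymmetry, is an equivalence relation among metrics. It preserves the topology, the bounded sets and the metric doubling property \cite[Chapter~10]{Hei}.

\begin{definition}[\cite{KM}]
The \emph{conformal walk dimension} $\dcw$ is the infimum of all $\beta>0$ such that $(X,\theta,\mu,\sE^\mu,\sF^\mu)$ satisfies $\PHI(\beta)$ for some $\theta\in\sJ(X,d)$ and some admissible $\mu$, with $\inf\emptyset:=\infty$.
\end{definition}

Replacing $d$ by $d^\sigma\in\sJ(X,d)$, where $0<\sigma\le1$, turns $\PHI(\gamma)$ into $\PHI(\gamma/\sigma)$, and likewise for $\PI$ and $\CS$. So the exponent can always be increased.

\subsection{Main results}

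We rely on the next two theorems, which come from work preceding \cite{KM}. Appendix~\ref{s:appendix} states the results from which they are taken and reconciles the hypotheses.

\begin{theorem}[\cite{BGK,GHL}]\label{t:char}
Let $(X,d,m,\sE,\sF)$ be an MMD space and let $\gamma>1$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\PHI(\gamma)$ implies \textup{VD}, $\PI(\gamma)$, $\CS(\gamma)$ and $\HKE(\gamma)$. The heat kernel is then continuous, and for some $\alpha\in(0,\frac12]$,
\begin{equation}\label{e:holder}
|p_t(x,y)-p_t(x,z)|\le\frac{C}{V(x,t^{1/\gamma})}\Bigl(\frac{d(y,z)}{t^{1/\gamma}}\Bigr)^\alpha\qquad(t>0,\ x,y,z\in X).
\end{equation}
\item If $\gamma\ge2$, then \textup{VD}, $\PI(\gamma)$ and $\CS(\gamma)$ together imply $\PHI(\gamma)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{BM,BCM}]\label{t:finite}
An MMD space satisfies the metric doubling property and \textup{EHI} if and only if $\dcw<\infty$.
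\end{theorem}

Our goal is the following.

\begin{theorem}[Kajino--Murugan {\cite[Theorem~2.10]{KM}}]\label{t:main}
For every MMD space the following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item the metric doubling property and \textup{EHI} hold;
\item $\dcw<\infty$;
\item $\dcw=2$.
\end{enumerate}
\end{theorem}

\subsection{Outline of the proof of Theorem \ref{t:main}}

We start from $\PHI(\gamma)$, fix $\beta>2$, and work at the scales $r_k=a^{-k}$ for a large number $a$. Subsection~\ref{ss:twoscales} introduces the discrete gradient $g_k$ of a partition of unity at scale $r_k$. Proposition~\ref{p:measure} produces a measure $\mu$ and slowly varying functions $\pi_k$ with
\[
\frac{\mu(B(x,r_k))}{\pi_k(x)^\beta}\asymp\frac{V(x,r_k)}{r_k^\gamma}
\qquad\text{and}\qquad g_k\le\frac{\pi_{k+1}}{\pi_k}\le\frac12 .
\]
The second relation yields, in Proposition~\ref{p:metric}, a metric $\theta$ in which $B(x,r_k)$ is roughly a ball of radius $\pi_k(x)$. The first then converts $\PI(\gamma)$ and $\CS(\gamma)$ for $(d,m)$ into $\PI(\beta)$ and $\CS(\beta)$ for $(\theta,\mu)$. This conversion is done in Section~\ref{s:universality}.

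\section{Measure and metric via partitions of unity}\label{s:construction}

Throughout this section $(X,d,m,\sE,\sF)$ satisfies $\PHI(\gamma)$ for some $\gamma>1$. We take $\alpha$ from Theorem~\ref{t:char}(a), and a number $A$ that serves in both $\PI(\gamma)$ and $\CS(\gamma)$.

\subsection{Construction of partitions of unity}

An \emph{$r$-net} is a maximal set $N\subset X$ whose points are at mutual distance at least $r$. The balls $B(x,r)$, $x\in N$, cover $X$. By VD, for each fixed $\Lambda$ the balls $B(x,\Lambda r)$, $x\in N$, have bounded overlap. We also record a consequence of VD, $\PI(\gamma)$ and Jensen's inequality: if $B',B''\subset B(x,r)$ are balls of radius at least $r/\Lambda$, then
\begin{equation}\label{e:averages}
|f_{B'}-f_{B''}|^2\le C_\Lambda\frac{r^\gamma}{V(x,r)}\,\Gamma(f)(B(x,Ar)),\qquad f\in\sF.
\end{equation}

The following lemma is standard (compare \cite[Section~3]{BBK} and \cite{Mur20}).

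\begin{lemma}\label{l:partition}
For every $r>0$ and every $r$-net $N$ there are non-negative functions $\psi_x\in\sF\cap\Cc(X)$, $x\in N$, with $\sum_x\psi_x=1$, such that $\psi_x\ge c$ on $B(x,r)$, $\psi_x=0$ off $B(x,2r)$, and
\begin{equation}\label{e:partition}
|\psi_x(y)-\psi_x(z)|\le C\Bigl(\frac{d(y,z)}r\Bigr)^\alpha\quad(y,z\in X),\qquad
\sE(\psi_x)\le C\frac{V(x,r)}{r^\gamma}.
\end{equation}
\end{lemma}

\begin{proof}
Let $z\in X$, $s>0$, $t:=s^\gamma$ and $u:=V(z,s)\,p_t(z,\cdot)$. By $\HKE(\gamma)$ there are constants $c_0,\delta,\Lambda>0$ such that $u\ge2c_0$ on $B(z,\delta s)$ and $u\le c_0$ off $B(z,\Lambda s)$. Since $p_t(z,\cdot)=P_{t/2}\,p_{t/2}(z,\cdot)$, the spectral theorem gives
\[
\sE(u)\le V(z,s)^2\,t^{-1}\|p_{t/2}(z,\cdot)\|^2_{L^2(m)}=V(z,s)^2\,t^{-1}p_t(z,z)\le CV(z,s)s^{-\gamma}.
\]
Take $s:=r/\Lambda$, and cover $B(x,r)$ by at most $C$ balls $B(z,\delta s)$ with $z\in B(x,r)$. Let $\varphi_x$ be the maximum of the corresponding functions $(u/c_0-1)^+\wedge1$. It equals $1$ on $B(x,r)$ and vanishes off $B(x,2r)$. By \eqref{e:holder} and the last display, it satisfies both bounds in \eqref{e:partition}.

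Put $\psi_x:=\varphi_x/\sum_{x'\in N}\varphi_{x'}$; the denominator lies between $1$ and $C$. We have $\psi_x=\varphi_x/(1\vee\Sigma_x)$, where $\Sigma_x$ is the sum of the at most $C$ functions $\varphi_{x'}$ with $d(x,x')<4r$. As $t\mapsto1-1/(1\vee t)$ is a normal contraction, \eqref{e:partition} follows from the product estimates for H\"older seminorms and for the energy \cite[Theorem~1.4.2]{FOT}.
\end{proof}

\subsection{Estimates between two consecutive scales}\label{ss:twoscales}

Let $a\ge8A$ be a parameter and put $r_k:=a^{-k}$ for $k\in\bZ$. For each $k$ choose an $r_k$-net $N_k$ and functions $\psi_x$, $x\in N_k$, as in Lemma~\ref{l:partition}. We regard the $N_k$ as disjoint index sets; no relation between them is needed. For $x\in N_k$ let
\[
\bar\psi_x(y):=(\psi_x)_{B(y,r_{k+1})}.
\]
These functions are non-negative and sum to $1$, and $\bar\psi_x$ vanishes off $B(x,2r_k+r_{k+1})$. For bounded $f\colon X\to\bR$ define its local oscillation and its interpolation by
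\[
D_kf(y):=\sup_{u\in B(y,3r_k)}|f(u)-f(y)|,\qquad S_kf:=\sum_{x\in N_k}f(x)\,\bar\psi_x .
\]
The discrete gradient of the $k$-th partition of unity is
\[
g_k:=\sum_{x\in N_k}D_{k+1}\bar\psi_x .
\]

\begin{lemma}\label{l:interpolation}
$S_kf(y)$ is a convex combination of values of $f$ on $B(y,3r_k)$, and
\[
|S_kf-f|\le D_kf,\qquad D_{k+1}(S_kf)\le g_k\,D_kf .
\]
\end{lemma}

\begin{proof}
If $u\in B(y,3r_{k+1})$ and $\bar\psi_x(u)\ne0$, then $d(x,y)<2r_k+4r_{k+1}\le3r_k$. Taking $u=y$ gives the first two assertions. The third follows from
\[
S_kf(u)-S_kf(y)=\sum_{x\in N_k\cap B(y,3r_k)}\bigl(f(x)-f(y)\bigr)\bigl(\bar\psi_x(u)-\bar\psi_x(y)\bigr).\qedhere
\]
\end{proof}

For $z\in N_{k+1}$ put
\[
G_z:=\sup_{B(z,2r_{k+1})}g_k,\qquad w_z:=(1+a^\gamma G_z^2)\,V(z,r_{k+1}).
\]
The number $w_z$ is the mass that we shall place near $z$.

\begin{lemma}\label{l:twoscales}
For all $k\in\bZ$ and $z\in N_{k+1}$ we have $G_z\le Ca^{-\alpha}$, and for all $y\in X$,
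\begin{equation}\label{e:masses}
cV(y,r_k)\le\sum_{z\in N_{k+1}\cap B(y,r_k/2)}w_z\le\sum_{z\in N_{k+1}\cap B(y,3r_k)}w_z\le CV(y,r_k).
\end{equation}
\end{lemma}

\begin{proof}
Let $v\in B(z,2r_{k+1})$, $u\in B(v,3r_{k+1})$ and $x\in N_k$. Then $\bar\psi_x(u)-\bar\psi_x(v)$ is the difference of the averages of $\psi_x$ over two balls of radius $r_{k+1}$ contained in $B(z,6r_{k+1})$. It vanishes unless $d(x,z)<3r_k$, which leaves at most $C$ points $x$. Estimating it first by the H\"older bound in \eqref{e:partition} and then by \eqref{e:averages}, we obtain $G_z\le Ca^{-\alpha}$ and
\[
a^\gamma G_z^2\,V(z,r_{k+1})\le Cr_k^\gamma\sum_{x\in N_k\cap B(z,3r_k)}\Gamma(\psi_x)\bigl(B(z,6Ar_{k+1})\bigr).
\]
Sum over $z\in N_{k+1}\cap B(y,3r_k)$. By bounded overlap, \eqref{e:partition} and VD,
\[
\sum_zw_z\le CV(y,4r_k)+Cr_k^\gamma\sum_{x\in N_k\cap B(y,6r_k)}\sE(\psi_x)\le CV(y,r_k).
\]
The lower bound holds because the balls $B(z,r_{k+1})$ with $z\in N_{k+1}\cap B(y,r_k/2)$ cover $B(y,r_k/4)$.
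\end{proof}

\subsection{Construction of the measure}

\begin{proposition}\label{p:measure}
Let $\beta>2$. If $a$ is large enough, there are a Radon measure $\mu$ and continuous functions $\pi_k\colon X\to(0,\infty)$, $k\in\bZ$, such that for all $k\in\bZ$ and $x,y\in X$,
\begin{gather}
g_k\le\pi_{k+1}/\pi_k\le\tfrac12\quad\text{and}\quad\pi_{k+1}\asymp\pi_k,\label{e:W1}\\
\pi_k(x)\asymp\pi_k(y)\quad\text{if }d(x,y)\le11r_k,\label{e:W2}\\
\mu(B(x,r_k))\asymp\pi_k(x)^\beta\,r_k^{-\gamma}\,V(x,r_k).\label{e:W3}
\end{gather}
\end{proposition}

\begin{proof}
\emph{Step 1: the recursion.} If $\nu$ is a Radon measure with $\nu(\psi_z)>0$ for all $z\in N_{k+1}$, define
\[
T_k\nu:=\sum_{z\in N_{k+1}}w_z\,\frac{\psi_z\cdot\nu}{\nu(\psi_z)} .
\]
The term indexed by $z$ has mass $w_z$ and is carried by $B(z,2r_{k+1})$. So \eqref{e:masses} gives, \emph{with constants independent of $\nu$},
\begin{equation}\label{e:Tballs}
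cV(y,r_k)\le T_k\nu(B(y,r_k))\le T_k\nu(B(y,2r_k))\le CV(y,r_k),\qquad y\in X,
\end{equation}
and hence
\begin{equation}\label{e:Tpsi}
cV(x,r_k)\le T_k\nu(\psi_x)\le CV(x,r_k),\qquad x\in N_k.
\end{equation}
In particular $T_{k-1}$ can be applied to $T_k\nu$, and we may set $\nu_k^n:=T_kT_{k+1}\cdots T_nm$ for $k\le n$.

For fixed $k$, these measures are bounded on each compact set uniformly in $n$, by \eqref{e:Tballs}. By a diagonal argument there is a sequence $n\to\infty$ along which, for every $k\in\bZ$, $\nu_k^n$ converges vaguely to a Radon measure $\nu_k$. By \eqref{e:Tpsi}, $\nu_{k+1}(\psi_z)>0$ for $z\in N_{k+1}$. For $f\in\Cc(X)$ the sum $T_k\nu(f)=\sum_zw_z\,\nu(f\psi_z)/\nu(\psi_z)$ is finite, so the identity $\nu^n_k=T_k\nu^n_{k+1}$ passes to the limit. Thus, for all $k\in\bZ$,
\begin{equation}\label{e:recursion}
\nu_k=T_k\nu_{k+1}=q_k\cdot\nu_{k+1},\qquad\text{where }q_k:=\sum_{z\in N_{k+1}}\frac{w_z}{\nu_{k+1}(\psi_z)}\,\psi_z .
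\end{equation}

\emph{Step 2: the choice of $a$.} By \eqref{e:Tpsi} at level $k+1$, the coefficient of $\psi_z$ in $q_k$ lies between $c(1+a^\gamma G_z^2)$ and $C(1+a^\gamma G_z^2)$. Now $g_k\le G_z\le Ca^{-\alpha}$ wherever $\psi_z>0$, and $2\alpha<\gamma$. Hence $\rho_k:=(a^{-\gamma}q_k)^{1/\beta}$ satisfies
\[
c\,(a^{-\gamma}+g_k^2)\le\rho_k^\beta\le Ca^{-2\alpha},
\qquad\text{while}\qquad g_k^\beta\le(Ca^{-\alpha})^{\beta-2}g_k^2 .
\]
Since $\beta>2$ and $c,C$ do not depend on $a$, we can fix $a$ so large that
\begin{equation}\label{e:rho}
g_k\le\rho_k\le\tfrac12\qquad\text{for all }k\in\bZ.
\end{equation}
We also have $\rho_k\gtrsim1$.

\emph{Step 3: the product.} We have $q_k\ge c$, the coefficients in \eqref{e:recursion} are $\lesssim1$, and at most $C$ of the functions $\psi_z$ are non-zero at any point. So \eqref{e:partition} gives
\begin{equation}\label{e:logq}
|\log q_k(x)-\log q_k(y)|\lesssim\bigl(d(x,y)/r_k\bigr)^\alpha,\qquad x,y\in X.
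\end{equation}
Fix $o\in X$, and define positive continuous functions $F_k$, $k\in\bZ$, by
\[
F_0:=\prod_{j<0}\frac{q_j}{q_j(o)},\qquad F_{k+1}=q_kF_k .
\]
The product converges locally uniformly by \eqref{e:logq}. For every $k\in\bZ$,
\begin{equation}\label{e:logF}
|\log F_k(x)-\log F_k(y)|\le\sum_{j<k}|\log q_j(x)-\log q_j(y)|\lesssim\bigl(d(x,y)/r_k\bigr)^\alpha .
\end{equation}
By \eqref{e:recursion} the measure $F_k\cdot\nu_k$ does not depend on $k$. Put
\[
\mu:=F_k\cdot\nu_k,\qquad\pi_k:=(r_k^\gamma F_k)^{1/\beta}.
\]
Then $\pi_{k+1}/\pi_k=\rho_k$, which proves \eqref{e:W1}, and \eqref{e:logF} proves \eqref{e:W2}. Finally, \eqref{e:logF} and \eqref{e:Tballs} give $\mu(B(x,r_k))\asymp F_k(x)V(x,r_k)$, which is \eqref{e:W3}.
\end{proof}

From now on $\beta$, $a$, $\mu$ and $\pi_k$ are fixed as in this proposition. By \eqref{e:W1}, \eqref{e:W3} and VD for $m$, the measure $\mu$ has full support and is doubling on $(X,d)$.

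\subsection{Construction of the metric}

Let $\sL$ be the set of bounded functions $f\colon X\to\bR$ with $D_kf\le\pi_k$ for all $k\in\bZ$, and define
\[
\theta(x,y):=\sup_{f\in\sL}|f(x)-f(y)| .
\]

\begin{proposition}\label{p:metric}
$\theta$ is a metric in $\sJ(X,d)$, and there is $\kappa\in(0,1)$ such that
\begin{equation}\label{e:balls}
B_\theta(x,\kappa\pi_k(x))\subset B(x,r_k)\subset B_\theta(x,2\pi_k(x))\qquad\text{for all }x\in X,\ k\in\bZ.
\end{equation}
\end{proposition}

\begin{proof}
By its definition, $\theta$ is symmetric and satisfies the triangle inequality, and $\theta(x,y)\le\pi_k(x)$ when $d(x,y)<r_k$. This gives the second inclusion.

For the first inclusion, fix $x$ and $k$, and let $K\ge1$ be the constant in \eqref{e:W2}. Define
\[
f_k:=\pi_k(x)\,\mathbf 1_{B(x,4r_k)},\qquad f_{l+1}:=S_lf_l\quad(l\ge k).
\]
Since $\sum_{l\ge k}3r_l<4r_k$, Lemma~\ref{l:interpolation} shows that $f_l(y)$ is a convex combination of values of $f_k$ on $B(y,4r_k)$. Therefore
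\begin{equation}\label{e:bump}
0\le f_l\le\pi_k(x)=f_l(x),\qquad f_l=0\text{ off }B(x,8r_k).
\end{equation}
The function $D_kf_k$ is at most $\pi_k(x)$ and vanishes off $B(x,7r_k)$, so $D_kf_k\le K\pi_k$. By Lemma~\ref{l:interpolation} and the inequality $g_l\pi_l\le\pi_{l+1}$ in \eqref{e:W1}, induction gives
\[
D_lf_l\le K\pi_l\quad\text{and}\quad|f_{l+1}-f_l|\le K\pi_l\qquad\text{for all }l\ge k.
\]
So $f_l$ converges pointwise to a function $f$, which satisfies \eqref{e:bump} and $|f-f_l|\le2K\pi_l$.

We claim that $D_lf\le5K^2\pi_l$ for all $l\in\bZ$. If $l\ge k$, then
\[
D_lf(y)\le D_lf_l(y)+2\sup_{B(y,3r_l)}|f-f_l|\le5K^2\pi_l(y).
\]
If $l<k$, then $D_lf(y)=0$ unless $d(x,y)\le11r_l$, in which case $D_lf(y)\le\pi_k(x)\le\pi_l(x)\le K\pi_l(y)$. This proves the claim, so $f/(5K^2)\in\sL$. If $d(x,y)\ge r_{k-1}$, then $f(y)=0$ and
\[
\theta(x,y)\ge\pi_k(x)/(5K^2)\gtrsim\pi_{k-1}(x).
\]
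As $k$ was arbitrary, this proves the first inclusion, and shows that $\theta$ is a metric.

It follows that $\theta(x,y)\asymp\pi_k(x)$ when $r_{k+1}\le d(x,y)<r_k$. By \eqref{e:W1} there are $\tau\ge\sigma>0$ with $a^{-\tau}\le\pi_{k+1}/\pi_k\le a^{-\sigma}$ for all $k$. Hence, for $y,z\ne x$ and $t:=d(x,y)/d(x,z)$, we have $\theta(x,y)/\theta(x,z)\lesssim\max\{t^\sigma,t^\tau\}$. Thus $\theta\in\sJ(X,d)$.
\end{proof}

\begin{remark}
The hypothesis $\beta>2$ enters only in \eqref{e:rho}. There it turns the bound $g_k^2\le C\rho_k^\beta$ into $g_k\le\rho_k$ with constant one, which is what the induction above requires. Some such hypothesis is unavoidable, since the infimum defining $\dcw$ need not be attained \cite[Section~6]{KM}.
\end{remark}

\section{Universality of the conformal walk dimension}\label{s:universality}

\subsection{The time-changed space}

In this subsection we keep the setting of Section~\ref{s:construction}.

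\begin{lemma}\label{l:admissible}
The measure $\mu$ is admissible. For all $f\in\sF$, $x\in X$ and $k\in\bZ$, with $B:=B(x,r_k)$ and $B^*:=B(x,r_{k-1})$,
\begin{align}
\int_B|f-f_B|^2\,d\mu&\lesssim\pi_k(x)^\beta\,\Gamma(f)(B^*),\label{e:PImu}\\
r_k^{-\gamma}\int_Bf^2\,dm&\lesssim\Gamma(f)(B^*)+\pi_k(x)^{-\beta}\int_Bf^2\,d\mu.\label{e:swap}
\end{align}
\end{lemma}

\begin{proof}
First let $f\in\sF\cap\Cc(X)$ and put $M_lf(y):=f_{B(y,r_l)}$, so that $M_lf\to f$ pointwise as $l\to\infty$. For $y\in B$ and $l\ge k$, \eqref{e:averages} and \eqref{e:W3} give
\[
|M_kf(y)-f_B|^2\lesssim\pi_k(x)^\beta\,\frac{\Gamma(f)(B^*)}{\mu(B)},\qquad
|M_{l+1}f(y)-M_lf(y)|^2\lesssim\pi_l(y)^\beta\,\frac{\Gamma(f)(B(y,Ar_l))}{\mu(B(y,r_l))}.
\]
By \eqref{e:W1} and \eqref{e:W2}, $\pi_l(y)\lesssim2^{k-l}\pi_k(x)$. By Fubini's theorem and the doubling property of $\mu$,
\[
\int_B\frac{\Gamma(f)(B(y,Ar_l))}{\mu(B(y,r_l))}\,\mu(dy)
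\le\int_{B^*}\int_{B(z,Ar_l)}\frac{\mu(dy)}{\mu(B(y,r_l))}\,\Gamma(f)(dz)\lesssim\Gamma(f)(B^*).
\]
Hence $\|M_{l+1}f-M_lf\|_{L^2(B,\mu)}^2\lesssim2^{(k-l)\beta}\pi_k(x)^\beta\,\Gamma(f)(B^*)$. Summing the square roots over $l\ge k$ proves \eqref{e:PImu} for such $f$.

In particular $\int_B|f|\,d\mu\le C_B\,\sE_1(f)^{1/2}$ on $\sF\cap\Cc(X)$, with a constant depending on $B$. So $\mathbf 1_B\cdot\mu$ is of finite energy integral, and it charges no set of capacity zero \cite[Lemma~2.2.3]{FOT}. Thus $\mu$ is smooth. Every $f\in\sF$ is a limit, both in $\sE_1$ and quasi-everywhere, of functions in $\sF\cap\Cc(X)$. By Fatou's lemma, \eqref{e:PImu} extends to all $f\in\sF$.

By \eqref{e:W3} and \eqref{e:PImu},
\[
r_k^{-\gamma}m(B)f_B^2\asymp\pi_k(x)^{-\beta}\mu(B)f_B^2\lesssim\Gamma(f)(B^*)+\pi_k(x)^{-\beta}\int_Bf^2\,d\mu .
\]
Together with $\PI(\gamma)$, this gives \eqref{e:swap}.

Finally, suppose that $f\in\sF$ vanishes $\mu$-a.e. Summing \eqref{e:swap} over $x\in N_k$ gives $\int f^2\,dm\lesssim r_k^\gamma\,\sE(f)$ for every $k$. So $f=0$ $m$-a.e., and hence quasi-everywhere \cite[Lemma~2.1.4]{FOT}. Thus $\mu$ has full quasi-support.
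\end{proof}

\begin{proposition}\label{p:PHI}
The MMD space $(X,\theta,\mu,\sE^\mu,\sF^\mu)$ satisfies $\PHI(\beta)$.
\end{proposition}

\begin{proof}
By Theorem~\ref{t:char}(b) it suffices to check VD, $\PI(\beta)$ and $\CS(\beta)$, the last two for $f\in\sF\cap\Cc(X)$. Let $x\in X$ and $s>0$, and write $B_l:=B(x,r_l)$. Let $k$ be the largest integer with $\kappa\pi_k(x)\ge s$. By \eqref{e:W1} it exists, and $\pi_k(x)\asymp s$. By \eqref{e:balls} and \eqref{e:W1} there are an integer $j\ge1$ and a number $A'>1$, independent of $x$ and $s$, such that
\[
B_{k+j}\subset B_\theta(x,s)\subset B_k,\qquad B_\theta(x,2s)\subset B_{k-1},\qquad B_{k-2}\subset B_\theta(x,A's).
\]
VD follows from $\mu(B_{k-1})\lesssim\mu(B_{k+j})$. The inequality $\PI(\beta)$ follows from \eqref{e:PImu}, because the $\mu$-average of $f$ over $B_\theta(x,s)$ minimizes $b\mapsto\int_{B_\theta(x,s)}|f-b|^2\,d\mu$.

For $\CS(\beta)$, take the function $\varphi$ that $\CS(\gamma)$ provides for the ball $B_k$. It belongs to $\sF^\mu$, equals $1$ quasi-everywhere on $B_\theta(x,s)$, and is supported in $B_{k-1}$. By \eqref{e:swap} at level $k-1$,
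\begin{align*}
\int f^2\,d\Gamma(\varphi)&\lesssim\Gamma(f)(B_{k-1})+r_{k-1}^{-\gamma}\int_{B_{k-1}}f^2\,dm\\
&\lesssim\Gamma(f)(B_\theta(x,A's))+s^{-\beta}\int_{B_\theta(x,A's)}f^2\,d\mu .\qedhere
\end{align*}
\end{proof}

\subsection{Completion of the proof of Theorem \ref{t:main}}

The lower bound $\dcw\ge2$ is well known; see \cite{Hin}, \cite{Mur20} and \cite[Lemma~4.7]{KM}. It also follows from Lemma~\ref{l:partition} by the usual approximation of Lipschitz functions.

\begin{lemma}\label{l:lower}
No MMD space satisfies $\PHI(\gamma)$ with $\gamma<2$.
\end{lemma}

\begin{proof}
Suppose that one does. After replacing $d$ by a power of $d$, we may assume $1<\gamma<2$. Choose a ball $B=B(o,R)$ with more than one point, and let $f:=(R-d(o,\cdot))^+$. For $r<R$ take an $r$-net $N$ and functions $\psi_x$ as in Lemma~\ref{l:partition}. Then $f_r:=\sum_{x\in N}f(x)\psi_x$ belongs to $\sF$, and $|f_r-f|\le2r$. On $B(x,r)$, where $x\in N$,
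\[
f_r=f(x)+\sum_{x'\in N\cap B(x,3r)}\bigl(f(x')-f(x)\bigr)\psi_{x'} .
\]
So $\Gamma(f_r)(B(x,r))\le Cr^{2-\gamma}V(x,r)$, by strong locality and \eqref{e:partition}. Summing over the net gives
\[
\Gamma(f_r)(B(o,AR))\le Cr^{2-\gamma}V(o,(A+2)R)\longrightarrow0\qquad\text{as }r\to0.
\]
By $\PI(\gamma)$, $f$ is $m$-a.e.\ constant on $B$. But $f$ is continuous and not constant on $B$, and $m$ has full support, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Conditions (a) and (b) are equivalent by Theorem~\ref{t:finite}, and (c) implies (b). Assume (b). Lemma~\ref{l:lower}, applied to the time-changed spaces, gives $\dcw\ge2$. Passing to a time-changed space with a quasisymmetric metric alters neither the conformal gauge, nor the admissible measures, nor the forms that they define. So we may assume that $(X,d,m,\sE,\sF)$ itself satisfies $\PHI(\gamma)$ for some $\gamma\ge2$. For each $\beta>2$, Proposition~\ref{p:metric}, Lemma~\ref{l:admissible} and Proposition~\ref{p:PHI} then show that $\dcw\le\beta$. Hence $\dcw=2$.
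\end{proof}

\appendix
\section{The results quoted from the literature}\label{s:appendix}

The sources of Theorems~\ref{t:char} and \ref{t:finite} use slightly different definitions, and some of them assume that $X$ is geodesic or non-compact. Here we account for these differences. Nothing in this appendix depends on Sections~\ref{s:construction} and \ref{s:universality}.

Let $\CSA(\gamma)$ be the following annular form of $\CS(\gamma)$. For all $x\in X$ and $R,r>0$ there is $\varphi\in\sF$ with $0\le\varphi\le1$, equal to $1$ near the closure of $B(x,R)$ and supported in $B(x,R+r)$, such that with $U:=B(x,R+r)\setminus B(x,R)$,
\[
\int f^2\,d\Gamma(\varphi)\le C\,\Gamma(f)(U)+Cr^{-\gamma}\int_Uf^2\,dm\qquad\text{for all }f\in\sF.
\]
We quote the following facts about MMD spaces, where $\gamma>1$.
\begin{enumerate}[label=\textup{(\Roman*)}]
\item Under VD, $\PHI(\gamma)$ and $\HKE(\gamma)$ are equivalent \cite[Theorem~3.1]{BGK}.
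\item $\PHI(\gamma)$ implies that there is a jointly continuous heat kernel, and that
\[
\sup_{y,z\in B(x,r)}p_t(y,z)\ge\frac{c}{V(x,r)}\,e^{-Ct/r^\gamma}\qquad\text{for all }x\in X,\ r,t>0
\]
\cite[Lemma~4.6 and (4.52)]{BGK}.
\item Under VD, $\HKE(\gamma)$ implies $\PI(\gamma)$ and $\CSA(\gamma)$, and the converse holds if $X$ is connected and non-compact \cite[Theorem~1.2]{GHL}. For this formulation see \cite[Theorem~2.8 and Remark~2.9]{KM20} and \cite[Lemma~5.1]{AB}.
\item The metric doubling property and EHI imply that, for some admissible $\mu$, some $\theta\in\sJ(X,d)$ and some $\gamma$, the space $(X,\theta,\mu,\sE^\mu,\sF^\mu)$ satisfies VD, $\PI(\gamma)$ and $\CS(\gamma)$ \cite[Theorems~5.4 and 7.9]{BCM}. Harmonic functions in \cite{BCM} lie in $\sF$ only locally, which makes no difference here because balls are relatively compact.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{t:char}]
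(a) We first derive VD from (II), as in \cite[proof of Theorem~4.5]{KM}. Given $B(x,r)$, let $R:=2r/\delta$ and consider the cylinder $(R^\gamma,R^\gamma+C_4R^\gamma)\times B(x,R)$. By (II) there are $y\in X$ and $(t,z)\in Q_-$ with $p_t(y,z)\ge c/V(x,r)$. By $\PHI(\gamma)$, there is a later time $t'$ with $p_{t'}(y,\cdot)\ge c/V(x,r)$ on $B(x,2r)$. Since $\int p_{t'}(y,\cdot)\,dm\le1$, we get $V(x,2r)\le CV(x,r)$.

Now (I) and (III) give $\HKE(\gamma)$, $\PI(\gamma)$ and $\CS(\gamma)$. The caloric function $(s,y)\mapsto p_s(x,y)$ is at most $C/V(x,t^{1/\gamma})$ on $(t/2,2t)\times X$. So \eqref{e:holder} follows from the usual H\"older estimate for bounded caloric functions under $\PHI(\gamma)$; see \cite[Section~4.2]{BGK}.

(b) The space $X$ is connected. Indeed, on any ball the indicator of an open and closed set agrees with a function in $\sF\cap\Cc(X)$ that has no energy there, so it is constant by $\PI(\gamma)$.

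Next, $\CS(\gamma)$ implies $\CSA(\gamma)$. Let $s:=r/(10A)$, let $N$ be an $s$-net, and let $\varphi_y$ be the function given by $\CS(\gamma)$ for $B(y,s)$. Put $\varphi:=\max\{\varphi_y:y\in N\cap B(x,R+r/2)\}$. Then $\varphi=1$ on $B(x,R+r/2-s)$, and $\Gamma(\varphi)$ is at most the sum of $\Gamma(\varphi_y)$ over those $y\in N$ with $B(y,As)\subset U$. Bounded overlap gives $\CSA(\gamma)$. If $X$ is non-compact, (III) and (I) finish the proof.

If $X$ is compact, consider $Y:=X\times\bR$ with the metric $d(x,y)\vee|s-t|^{2/\gamma}$, the product measure and the product Dirichlet form \cite[Chapter~V]{BH}. This is a non-compact MMD space. For $F$ in the core $(\sF\cap\Cc(X))\otimes\Cc^\infty(\bR)$, the energy measure is $\Gamma(F(\cdot,t))(dx)\,dt+|\partial_tF|^2\,dm\,dt$. A ball of radius $r$ is the product of a ball of $X$ and an interval of length $2r^{\gamma/2}$. By Fubini's theorem, $Y$ inherits VD, $\PI(\gamma)$ and $\CS(\gamma)$; for the last one use $\varphi\otimes\chi$, where $\chi$ is a cutoff function on $\bR$ with $|\chi'|^2\le Cr^{-\gamma}$. So $Y$ satisfies $\PHI(\gamma)$. If $u$ is caloric in a cylinder over $B(x,r)$ and $\chi\in\Cc^\infty(\bR)$ equals $1$ on $[-r^{\gamma/2},r^{\gamma/2}]$, then $u\otimes\chi$ is caloric in the corresponding cylinder of $Y$. Hence $X$ satisfies $\PHI(\gamma)$.
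\end{proof}

\begin{proof}[Proof of Theorem \ref{t:finite}]
The metric doubling property and EHI imply $\dcw<\infty$ by (IV) and Theorem~\ref{t:char}(b), after the exponent has been raised to at least $2$.

For the converse, we first note that these two properties are invariant under the changes allowed in the definition of $\dcw$ (an observation of Kigami; see \cite[Lemma~5.3]{BM}). A time change preserves harmonic functions. It also preserves their essential bounds on open sets, by \cite[Lemma~2.1.4]{FOT}. If $\theta\in\sJ(X,d)$ and $\eta(\delta')<\delta$, then for all $x$ and $r$ there is $s$ with
\[
B(x,\delta'r)\subset B_\theta(x,\delta s)\subset B_\theta(x,s)\subset B(x,r);
\]
take $s:=\inf\{\theta(x,z):d(x,z)\ge r\}$, or any large $s$ if $B(x,r)=X$. So we may assume $\PHI(\gamma)$ with $\gamma>1$, and then VD gives the metric doubling property.

A bounded harmonic function, multiplied by a cutoff function, is a time-independent caloric function. So EHI holds for bounded functions. Now let $h\in\sF_e$ be non-negative and harmonic in $B(x,r)$. By strong locality we may replace $h$ by $h^+$. By $\PI(\gamma)$ and Fatou's lemma, elements of $\sF_e$ with zero energy are constant. This settles the case $B(x,r)=X$, in which $\sE(h)=0$.

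Otherwise let $U:=B(x,r/2)$, and let $H$ be the operator of harmonic extension into $U$ given by the exit distribution \cite[Theorem~4.6.5]{FOT}. The function $h-Hh$ is harmonic in $U$ and vanishes quasi-everywhere off $U$, so it has zero energy \cite[Theorem~3.4.9]{CF}. Since $X\setminus U$ has non-empty interior, $h=Hh$. Therefore $h$ is the increasing limit of the bounded non-negative functions $H(h\wedge n)\in\sF_e$, which are harmonic in $U$, and the Harnack inequality passes to the limit.
\end{proof}

\end{document}
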